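# A short proof that the Bakry–Émery inequality forces a sub-Riemannian manifold to be Riemannian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rizzi and Stefani proved that a sub-Riemannian manifold with a positive smooth measure satisfies the Bakry–Émery inequality $\mathsf{BE}(K,\infty)$ only if its distribution has full rank at every point. We give a one-page proof using only the product rule, the straightening of a vector field, and Grönwall's inequality. We show directly that the Bakry–Émery inequality makes the vector fields tangent to the distribution closed under Lie brackets. The argument allows varying rank, any smooth drift and a variable curvature bound, and it does not need completeness.

## 1. Introduction

### Setting

Let $M$ be a smooth $n$-manifold without boundary, and let $X_0,X_1,\dots,X_m$ be smooth vector fields on $M$. Put
$$
\mathcal D_p=\operatorname{span}\{X_1(p),\dots,X_m(p)\},\qquad L=\sum_{i=1}^m X_i^2+X_0 .
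$$
The dimension of $\mathcal D_p$ may depend on $p$. For smooth functions $u,v$, define
$$
\nabla u=\sum_{i=1}^m (X_iu)X_i,\qquad \Gamma(u,v)=(\nabla u)v=\sum_{i=1}^m X_iu\,X_iv,
$$
$$
\Gamma(u)=\Gamma(u,u),\qquad \Gamma_2(u)=\tfrac12L\Gamma(u)-\Gamma(u,Lu).
$$
The product rule reads $L(uv)=uLv+vLu+2\Gamma(u,v)$. The *Bakry–Émery inequality* $\mathsf{BE}(K,\infty)$ is
$$
\Gamma_2(u)\ge K\,\Gamma(u)\quad\text{on }M,\ \text{for all }u\in C^\infty(M). \tag{BE}
$$
Multiplying by cut-off functions shows that (BE) then also holds for smooth functions defined only on an open subset.

The fields $X_1,\dots,X_m$ define a *sub-Riemannian structure* if they are *bracket-generating*, meaning that they and their iterated Lie brackets span every tangent space. The norm of $v\in\mathcal D_p$ is the least Euclidean norm of a vector $\xi\in\mathbb R^m$ with $v=\sum\xi_iX_i(p)$. This is the setting of [RS].

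Our notation agrees with the usual sub-Riemannian notation. To see this, define $A:\mathbb R^m\to T_pM$ by $A\xi=\sum\xi_iX_i(p)$. Then $A$ maps $(\ker A)^\perp=\operatorname{im}A^*$ isometrically onto $\mathcal D_p$, and $\nabla u(p)=AA^*du_p$. Hence $\nabla u$ is the sub-Riemannian gradient, $\Gamma(u,v)$ is the scalar product of $\nabla u$ and $\nabla v$, and
$$
\mathcal D_p=\{\nabla f(p): f\in C^\infty(M)\}. \tag{1}
$$
Identity (1) does not use bracket generation. The sub-Laplacian $\Delta=\operatorname{div}_{\mathfrak m}\nabla$ of a measure $\mathfrak m$ with smooth positive density is the operator $L$ with $X_0=\sum_i(\operatorname{div}_{\mathfrak m}X_i)X_i$.

### Known results

The following is the main theorem of Rizzi and Stefani [RS, Theorem 1.2].

**Theorem A (Rizzi–Stefani).** *Let $M$ be a complete sub-Riemannian manifold with a positive smooth measure. If its sub-Laplacian satisfies* (BE) *for some $K\in\mathbb R$, then $\mathcal D_p=T_pM$ for every $p\in M$. That is, $M$ is Riemannian.*

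It implies that such a space satisfies the Lott–Sturm–Villani condition $\mathsf{CD}(K,\infty)$ only if it is Riemannian. Earlier results on the failure of curvature bounds covered Heisenberg groups (Driver–Melcher [DM], Juillet [J1]), Carnot groups (Ambrosio–Stefani [AS]), equiregular structures (Huang–Sun [HS]), distributions of rank everywhere less than $n$ (Juillet [J2]), and two-dimensional or strongly regular almost-Riemannian structures (Magnabosco–Rossi [MR]).

More recently, Navarro and Pan [NP] ruled out $\mathsf{CD}(K,N)$ with $N<\infty$ for every Radon measure of full support. They use tangent cones, Gigli's splitting theorem and a blow-up theorem for geodesics. Their theorem does not cover $N=\infty$, and it neither contains nor is contained in Theorem A.

To my knowledge, the proof in [RS] is the only previous proof of Theorem A in full. It has four stages:

1. It passes (BE) to the nilpotent approximation, using Bellaïche's privileged coordinates.
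2. It tests the limit inequality on weighted homogeneous polynomials, to find vector fields that commute with the limit sub-Laplacian.
3. It shows, through the principal symbol, that these are Killing fields.
4. It concludes by induction on the layers of a stratified Lie algebra and of its isotropy subalgebra.

### What is new

We give a proof that takes place on $M$ itself and needs no blow-up or structure theory. Call a smooth vector field $V$ *horizontal* if $V(p)\in\mathcal D_p$ for every $p$. This is a pointwise condition: $V$ need not be a combination of the $X_i$ with smooth coefficients.

**Theorem B.** *Let $X_0,\dots,X_m$ be arbitrary smooth vector fields on $M$. Suppose that $L$ satisfies* (BE), *where $K:M\to\mathbb R$ is locally bounded below. Then the Lie bracket of any two horizontal vector fields is horizontal.*

**Theorem B implies Theorem A.** The fields $X_1,\dots,X_m$ are horizontal, so all their iterated brackets are horizontal too. Together these span $T_pM$, so $\mathcal D_p=T_pM$. ∎

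Thus Theorem A holds without completeness, with variable $K$, and with any smooth drift $X_0$, whether or not $L$ is symmetric for some measure.

Two ideas in the proof are borrowed. Testing (BE) on a quadratic perturbation of a function is Bakry's self-improvement argument [B], developed further by Savaré [Sa] and Sturm [St]. Inequality (3) below is a special case of the resulting Hessian bound, and we derive it from scratch. Writing a horizontal field as a gradient plus a field vanishing at a point parallels the splitting $\mathfrak g^1=\mathfrak i\oplus\mathfrak h^1$ made on the tangent cone in [RS].

The new step is to apply Bakry's argument to a *first integral* of a gradient field, and then integrate the resulting inequality along a flow line.

## 2. Proof of Theorem B

Assume (BE) throughout this section.

**Lemma.** *Let $f\in C^\infty(M)$, let $Z=\nabla f$, and let $V$ be horizontal. If $Z(p)\neq0$, then $[Z,V](p)\in\mathcal D_p$.*

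*Proof.* Let $\eta\in T_p^*M$ vanish on $\mathcal D_p$. We must show that $\eta([Z,V](p))=0$.

Choose coordinates centred at $p$ in which $Z=\partial_1$, and let $g$ be the linear function of these coordinates with $dg_p=\eta$. The function $Zg$ is constant. Its value is $\eta(Z(p))=0$, because $Z(p)\in\mathcal D_p$. Therefore
$$
\Gamma(f,g)=Zg=0\quad\text{near }p,
$$
and $g$ vanishes on the flow line $\gamma(s)=(s,0,\dots,0)$ of $Z$. Put $h=\Gamma(g)\ge0$. Then $h(p)=\sum_i\eta(X_i(p))^2=0$.

For $t>0$, consider the test function $u=f+\frac t2g^2$. Since $\Gamma(f,g)=0$, near $p$ we have
$$
\nabla u=Z+tg\nabla g,\qquad \Gamma(u)=\Gamma(f)+t^2g^2h,\qquad Lu=Lf+t\,(gLg+h).
$$
On $\gamma$, where $g=Zg=0$, the product rule gives $L(g^2h)=2h^2$ and $Z(gLg)=0$. Hence
$$
\Gamma(u)=\Gamma(f),\qquad \Gamma_2(u)=\Gamma_2(f)+t^2h^2-t\,Zh\qquad\text{on }\gamma. \tag{2}
$$

Choose $C>0$ and $\varepsilon>0$ such that $\Gamma_2(f)-K\Gamma(f)\le C^2$ on $\gamma([0,\varepsilon])$. On this arc, (BE) and (2) give $t\,Zh\le C^2+t^2h^2$ for every $t>0$. Therefore
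$$
Zh\le\inf_{t>0}\Big(\frac{C^2}{t}+t\,h^2\Big)=2Ch, \tag{3}
$$
including at points where $h=0$. So the nonnegative function $e^{-2Cs}h(\gamma(s))$ is nonincreasing on $[0,\varepsilon]$. It vanishes at $s=0$, and hence on all of $[0,\varepsilon]$.

Since $h=\sum_i(X_ig)^2$, the differential $dg$ annihilates $\mathcal D$ at every point of the arc. In particular $Vg=0$ on the arc, so $Z(Vg)(p)=0$. Also $V(Zg)=0$ near $p$. Thus
$$
\eta([Z,V](p))=Z(Vg)(p)-V(Zg)(p)=0. \qquad\blacksquare
$$

**Proof of Theorem B.** Let $V_1,V_2$ be horizontal, and fix $p\in M$. By (1), we can write
$$
V_j=\nabla f_j+R_j\qquad(j=1,2),
$$
with $R_j$ horizontal and $R_j(p)=0$. If $V_j(p)=0$ we take $f_j=0$. Each $\nabla f_j$ is then either identically zero or nonzero at $p$. Now
$$
[V_1,V_2]=[\nabla f_1,V_2]-[\nabla f_2,R_1]+[R_1,R_2].
$$
At $p$, the first two terms lie in $\mathcal D_p$, either trivially or by the Lemma. The third is zero at $p$, because both $R_1$ and $R_2$ vanish there. ∎

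This completes the proofs of Theorems A and B.

## 3. An example

The Grushin plane shows why the proof has to move along a flow line. Take $X_1=\partial_x$, $X_2=x\partial_y$ and $X_0=0$ on $\mathbb R^2$. A direct computation gives
$$
\Gamma_2(u)=u_{xx}^2+2x^2u_{xy}^2+x^4u_{yy}^2+u_y^2+4x\,u_yu_{xy}-2x\,u_xu_{yy}.
$$
On the line $x=0$, where the rank drops, this equals $u_{xx}^2+u_y^2\ge0$. So evaluating (BE) only at those points gives no contradiction when $K\le0$.

At the origin, the proof of the Lemma can be run with $f=x$, $g=y$ and $h=x^2$. At the point $(x,0)$, identity (2) reads
$$
\Gamma(u)=1,\qquad \Gamma_2(u)=t^2x^4-2tx .
$$
For $x>0$, the choice $t=x^{-3}$ gives $K(x,0)\le-x^{-2}$, which tends to $-\infty$ as $x\to0$.

This bound is optimal, since for $x\ne0$
$$
\Gamma_2(u)+x^{-2}\Gamma(u)=u_{xx}^2+2(xu_{xy}+u_y)^2+(x^2u_{yy}-u_x/x)^2\ge0 .
$$
So (BE) holds everywhere with $K=-x^{-2}$ off the line $x=0$ and $K=0$ on it. In particular, the local lower bound on $K$ cannot be dropped from Theorem B.

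## 4. The consequence for $\mathsf{CD}(K,\infty)$

For completeness we also deduce the no-$\mathsf{CD}$ corollary of [RS]. As there, the passage from $\mathsf{CD}$ to (BE) rests on the general theory of metric measure spaces. We claim no novelty for this passage, and it plays no part in Theorems A and B.

**Corollary (Rizzi–Stefani).** *Let $(M,d)$ be a complete sub-Riemannian manifold with a positive smooth measure $\mathfrak m$. If $(M,d,\mathfrak m)$ satisfies $\mathsf{CD}(K,\infty)$ for some $K\in\mathbb R$, then it is Riemannian.*

Write $\operatorname{lip}v$ for the local slope of a Lipschitz function $v$. It is an upper gradient of $v$. Let $\mathcal E$ be twice the Cheeger energy, that is, the $L^2$-lower semicontinuous relaxation of $v\mapsto\int(\operatorname{lip}v)^2d\mathfrak m$. On its domain $W^{1,2}$ we have $\mathcal E(v)=\int|Dv|^2d\mathfrak m$, where $|Dv|$ is the minimal weak upper gradient. For Lipschitz $v\in W^{1,2}$, we have $|Dv|\le\operatorname{lip}v$ almost everywhere.

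We use three published results.

* **(a)** [LLP, Theorem 1.2]. On a complete sub-Riemannian manifold with a Radon measure, $\mathcal E$ is a quadratic form. We denote its generator by $\Delta_{\mathcal E}$.

* **(b)** [HK, Theorem 11.7], applied in charts. If a continuous function $v$ has a locally integrable upper gradient $G$, then the distributional derivatives $X_1v,\dots,X_mv$ are locally integrable functions, and $\Gamma(v)\le G^2$ almost everywhere.

* **(c)** [AGS1, Section 6], [AGMR]; see also [AGS2]. Suppose that $\mathsf{CD}(K,\infty)$ holds and $\mathcal E$ is quadratic. Let $u,\varphi$ lie in the domain of $\Delta_{\mathcal E}$, with $\Delta_{\mathcal E}u\in W^{1,2}$, $\varphi\ge0$, and $\varphi,\Delta_{\mathcal E}\varphi\in L^\infty$. Then
$$
\int\Big(\tfrac12|Du|^2\Delta_{\mathcal E}\varphi-\varphi\,\langle Du,D\Delta_{\mathcal E}u\rangle\Big)d\mathfrak m\ \ge\ K\int\varphi\,|Du|^2d\mathfrak m,
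$$
where $\langle D\,\cdot\,,D\,\cdot\,\rangle$ is the polarization of $|D\,\cdot\,|^2$.

*Proof of the Corollary.* Apply (b) to Lipschitz approximations of $v\in W^{1,2}$ and use weak compactness in $L^2$. This gives $X_iv\in L^2$ for $1\le i\le m$, and
$$
Q(v):=\mathcal E(v)-\int\Gamma(v)\,d\mathfrak m\ge0 .
$$
For $u\in C_c^\infty(M)$, differentiating along admissible curves gives $(\operatorname{lip}u)^2\le\Gamma(u)$. Hence $Q(u)=0$ and $|Du|^2=\Gamma(u)$ almost everywhere.

By (a), $Q$ is a nonnegative quadratic form. The Cauchy–Schwarz inequality therefore gives $Q(u,v)=0$ for all $u\in C_c^\infty(M)$ and $v\in W^{1,2}$. In other words,
$$
\mathcal E(u,v)=\int\Gamma(u,v)\,d\mathfrak m=-\int v\,\Delta u\,d\mathfrak m .
$$
So $C_c^\infty(M)$ lies in the domain of $\Delta_{\mathcal E}$, and $\Delta_{\mathcal E}=\Delta$ on it.

Now apply (c) to $u,\varphi\in C_c^\infty(M)$ with $\varphi\ge0$, and integrate by parts. We obtain
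$$
\int\varphi\,\big(\Gamma_2(u)-K\Gamma(u)\big)\,d\mathfrak m\ge0 .
$$
Since $\varphi$ is arbitrary and $\mathfrak m$ has full support, (BE) holds for $u\in C_c^\infty(M)$. By locality it holds for all smooth $u$, and Theorem A applies. ∎
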